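# Intertwiners of double affine Hecke algebras without duality

Claude

*Autonomous unpublished manuscript*

We give a short proof of the Main Theorem of Cherednik's paper [C4]. That theorem creates the nonsymmetric Macdonald polynomials $e_b$ of an arbitrary reduced root system from the constant $1$ by means of intertwining operators. For $GL_n$ the recursion is due to Knop [Kn] and Sahi [S1].

The difficulty lies with the affine reflection $s_0$. Its intertwiner is made from a Demazure–Lusztig operator of level one, whereas the $e_b$ are eigenvectors of operators $Y_p$ made from those of level zero. One has to know how the two kinds commute. In [C4] this is obtained from the duality involution of the double affine Hecke algebra, which exchanges $X$ and $Y$. The existence of that involution is a substantial theorem; see [C1] and the proofs in [M2, Ch. 3], [I1], [H]. The later treatments known to us ([M2], [H], [I2], and [S2] in the Koornwinder case) rest on it as well, and it is remarked in [C5, §2] that a direct verification would be much harder. For $GL_n$ one can avoid $s_0$ by rotating the affine Dynkin diagram [HHL, §2.1], but $E_8,F_4,G_2$ have no such rotation.

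The proof below does not use duality. It also needs no braid relations, no Bernstein relations, and no prior knowledge that the $Y_p$ commute. It rests on one principle: *a unitary triangular operator is diagonal in the basis $\{e_b\}$.* We apply it to $\mathbf T_j^{-1}Y_p\mathbf T_j^{-1}$, where $\mathbf T_j$ has level one and $(\alpha_j,p)=1$. This operator is visibly unitary. It is triangular because a simple reflection preserves the order on every root string not parallel to its root. All root systems and all $j$ are treated at once, and the leading coefficient comes from the same factorization.

The principle itself is how the $e_b$ are shown to be $Y$-eigenvectors in [M1], [C3], following [O]. The unitarity of $T_j$ and the factorization of $Y_p$ into operators of rank one come from [C2]; we reprove both. The closest earlier arguments are in [HHL, §2.1] and [I2, §2.2], where orthogonality and triangularity handle the rotation for $GL_n$ and the case of a fixed weight, respectively. Their use for the commutation relation itself appears to be new. From [C4] we take only definitions. The only results quoted are the textbook facts on roots and lengths listed in Section 1.

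## 1. Affine roots and strings

Let $R\subset\mathbb R^n$ be a reduced irreducible root system with positive roots $R_+$, simple roots $\alpha_1,\dots,\alpha_n$, maximal root $\theta$ and Weyl group $W$. Put $\nu_\alpha=(\alpha,\alpha)$ and $\alpha^\vee=2\alpha/\nu_\alpha$, with $\nu_\theta=2$. Let $A\subset B$ be the coroot and coweight lattices, and $A_+$ the set of sums of positive coroots, including $0$. Let $2\rho_\nu$ be the sum of the positive roots with $\nu_\alpha=\nu$.

The affine roots $\tilde\alpha=[\alpha,k]$, where $\alpha\in R$ and $k\in\mathbb Z$, form the set $R^a$. We identify $z\in\mathbb R^n$ with $[z,0]$. We call $\alpha$ the *linear part* of $\tilde\alpha$, and the positive one of $\pm\alpha$ its *direction*. The set $R^a_+$ consists of $R_+$ and the roots with $k>0$. Its simple roots are $\alpha_0=[-\theta,1],\alpha_1,\dots,\alpha_n$. Write $\tilde\alpha^\vee=2\tilde\alpha/\nu_\alpha$, $a_j=\alpha_j^\vee$, and
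$$([z,\zeta],z')=(z,z'),\qquad ([z,\zeta],z'+d)=(z,z')+\zeta .$$

The group $W^b=B\rtimes W$ acts linearly on $\mathbb R^{n+1}$ and affinely on $\mathbb R^n$:
$$(pw)[z,\zeta]=[wz,\ \zeta-(wz,p)],\qquad (pw)\langle z\rangle=p+wz\qquad(p\in B,\ w\in W).\tag{1.1}$$
These actions are related by
$$(\hat w\tilde z,\ \hat w\langle z'\rangle+d)=(\tilde z,\ z'+d).\tag{1.2}$$
The reflections are $s_{\tilde\alpha}(\tilde z)=\tilde z-(\tilde z,\alpha)\tilde\alpha^\vee$, and $s_j=s_{\alpha_j}$.

Set $\lambda(\hat w)=\{\tilde\alpha\in R^a_+:\hat w\tilde\alpha\notin R^a_+\}$ and $l(\hat w)=|\lambda(\hat w)|$. We use the following standard facts ([IM], [M2, Ch. 2]).

- One has $\lambda(s_j)=\{\alpha_j\}$. The elements of length zero form a group $\Pi$, which permutes $R_+^a$.
- One has $l(s_j\hat w)=l(\hat w)\pm1$, with the plus sign exactly when $\hat w^{-1}\alpha_j\in R^a_+$.
- Every $\hat w$ has a reduced decomposition $\pi s_{j_l}\cdots s_{j_1}$ with $\pi\in\Pi$ and $l=l(\hat w)$. If $\alpha_j\in\lambda(\hat w)$, one can take $j_1=j$. The set $\lambda(\hat w)$ is listed without repetitions by
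$$\tilde\alpha^i=s_{j_1}\cdots s_{j_{i-1}}(\alpha_{j_i}),\qquad 1\le i\le l.\tag{1.3}$$

For a translation $p\in B$ and $\alpha\in R$, formula (1.1) shows that
$$\lambda(p)\ \text{ has exactly }\ \max\{(\alpha,p),0\}\ \text{ roots with linear part }\alpha.\tag{1.4}$$
If $(\alpha_j,p)=1$, then $p(\alpha_j)$ is negative. Hence $\alpha_j$ belongs to $\lambda(p)$, and it is the only root of its direction there.

For $c\in B$ and $\alpha\in R_+$, put $\epsilon_\alpha(c)=1$ if $(\alpha,c)\le0$ and $\epsilon_\alpha(c)=-1$ otherwise. By (1.1), the element $cw$ sends $R_+$ into $R^a_+$ if and only if $w(R_+)=\{\epsilon_\alpha(c)\alpha:\alpha\in R_+\}$. The latter set is a positive system. So there is a unique $\pi_c\in W^b$ with
$$\pi_c\langle0\rangle=c,\qquad \pi_c(R_+)\subset R^a_+ .$$
It is also denoted by $\#c$ in [C4]. Clearly $\pi\pi_c=\pi_{\pi\langle c\rangle}$ for $\pi\in\Pi$.

Fix an integer $m>0$ with $m(B,B)\subset\mathbb Z$, and let $K=\mathbb C(q^{1/2m},t_\nu^{1/2})$ for independent $q,t_\nu$. Write $t_\alpha=t_{\nu_\alpha}$ and $\kappa_\alpha=t_\alpha^{1/2}-t_\alpha^{-1/2}$, abbreviated to $t_j,\kappa_j$ for simple roots. Let $V$ be the group algebra of $B$ over $K$, with basis $\{x_b\}$, and put $x_{[b,k]}=q^kx_b$. Monomials are evaluated at elements of $W^b$ by
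$$x_{\tilde b}(\hat w)=q^k\prod_\nu t_\nu^{-(a,\rho_\nu)},\qquad\text{where } [a,k]=\hat w^{-1}\tilde b .$$
In particular,
$$x_p(\pi_c)=q^{(p,c)}\prod_{\alpha\in R_+}t_\alpha^{-\epsilon_\alpha(c)(\alpha,p)/2}.\tag{1.5}$$

**Proposition 1.1.** *Let $b=s_j\langle c\rangle$, $k=(\alpha_j,c+d)$ and $z=x_{a_j}(\pi_c)$. Then $(\alpha_j,b+d)=-k$.*

*a) If $k\ne0$, then $s_j\pi_c=\pi_b$, $\ l(\pi_b)=l(\pi_c)+\operatorname{sgn}k$, and $z\neq1,t_j^{\pm1}$.*

*b) If $k=0$, then $b=c$ and $z=t_j^{-1}$.*

*Proof.* Formula (1.2) gives the first claim. It also shows that $\pi_c^{-1}\alpha_j=[\beta,k]$ for some $\beta\in R$.

If $k\neq0$, then $\alpha_j\notin\pi_c(R_+)$. Hence $s_j\pi_c(R_+)\subset R^a_+$, that is, $s_j\pi_c=\pi_b$. The length goes up exactly when $[\beta,k]$ is positive, and $z$ contains a nonzero power of $q$.

If $k=0$, then $\pi_c\beta=\alpha_j$. Since $\pi_c(R_+)\subset R^a_+$, the root $\beta$ is positive and is not a sum of two positive roots. So it is simple, and $z=t_j^{-1}$. ∎

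**Strings.** Write $b\le c$ if $c-b\in A_+$. Let $c_-$ be the antidominant element of $W(c)$, so that $W(c)\subset c_-+A_+$. The order of [C4] is
$$c'\succ c\quad\Longleftrightarrow\quad c'_->c_-,\ \text{ or }\ c'_-=c_-\text{ and }c'>c .$$
Only finitely many $c'$ satisfy $c'\succ c$, since this implies $|c'|\le|c|$. For $\alpha\in R_+$, we order each string $c+\mathbb Z\alpha^\vee$ by
$$c'\succ_\alpha c\quad\Longleftrightarrow\quad c'\in c+\mathbb Z\alpha^\vee\ \text{ and }\ \bigl|(\alpha,c')-\tfrac12\bigr|<\bigl|(\alpha,c)-\tfrac12\bigr| .$$
Explicitly, either $c'$ lies strictly between $c$ and $s_\alpha c$ on the string, or $c'=s_\alpha c$ and $(\alpha,c)<0$. Up to reversal, this is the familiar Bruhat order on a string.

**Lemma 1.2.** *Let $c'\succ_\alpha c$. Then*

*a) $c'\succ c$;*

*b) $\hat w\langle c'\rangle\succ\hat w\langle c\rangle$ if $\hat w\in\Pi$, or if $\hat w=s_j$ and $\alpha$ is not the direction of $\alpha_j$.*

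*Proof.* a) The case $c'=s_\alpha c$, $(\alpha,c)<0$ is clear. Otherwise choose $w\in W$ with $wc'=c'_-$. Then $c'_-$ lies in $c_-+A$ and is a convex combination of the points $wc$ and $ws_\alpha c$ of $c_-+A_+$. So $c'_-\ge c_-$, and equality is excluded by $|c'|<|c|$.

b) The roots $\alpha$ and $[-\alpha,1]$ have sum $[0,1]$, and both remain positive under $\hat w$. Their images therefore are $\beta$ and $[-\beta,1]$, in some order, for some $\beta\in R_+$. Thus $\hat w$ maps $\alpha$-strings to $\beta$-strings. By (1.2), the function $(\beta,\hat w\langle z\rangle)$ is either $(\alpha,z)$ or $1-(\alpha,z)$. Hence $\hat w\langle c'\rangle\succ_\beta\hat w\langle c\rangle$, and a) applies. ∎

## 2. Triangular operators

Let $X_{\tilde b}$ be multiplication by $x_{\tilde b}$ in $V$. An element $\hat w\in W^b$ acts on $V$ at *level zero* by $\hat w(x_{\tilde b})=x_{\hat w\tilde b}$. Its action at *level one* is written in boldface:
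$$\mathbf w(m_c)=m_{\hat w\langle c\rangle},\qquad m_c=q^{-(c,c)/2}x_c .$$
This is the action $\langle\!\langle\ \rangle\!\rangle$ of [C4]. By (1.1), $\mathbf w(f)=m_{\hat w\langle0\rangle}\,\hat w(f)$. In particular, $\mathbf s_j=s_j$ for $j>0$ and $\mathbf s_0=X_{a_0}^{-1}s_0$.

The Demazure–Lusztig operators of the two levels are
$$T_j=t_j^{1/2}+\phi_j(X_{a_j})(s_j-1),\qquad \mathbf T_j=t_j^{1/2}+\phi_j(X_{a_j})(\mathbf s_j-1),\tag{2.1}$$
where
$$\phi_j(z)=t_j^{1/2}+\frac{\kappa_j}{z-1}=t_j^{-1/2}\,\frac{1-t_jz}{1-z}.$$
Both $s_j$ and $\mathbf s_j$ are involutions which invert $X_{a_j}$, and $\phi_j(z)+\phi_j(z^{-1})=t_j^{1/2}+t_j^{-1/2}$. So $(T_j-t_j^{1/2})(T_j+t_j^{-1/2})=0$, and likewise for $\mathbf T_j$. That is,
$$T_j^{-1}=T_j-\kappa_j,\qquad \mathbf T_j^{-1}=\mathbf T_j-\kappa_j.\tag{2.2}$$
Substituting the formulas for $\mathbf s_j$ in (2.1), we get
$$\mathbf T_j=T_j\quad(j>0),\qquad \mathbf T_0=X_{a_0}^{-1}T_0^{-1}.\tag{2.3}$$

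Call an operator $M$ on $V$ *triangular* if, for every $c$,
$$Mx_c\in M[c]\,x_c+\sum_{c'\succ c}Kx_{c'}\qquad\text{with } M[c]\neq0 .$$
Call it *$\alpha$-triangular* if only $c'\succ_\alpha c$ occur in the sum. Each of these classes is a group, and $M\mapsto M[c]$ is multiplicative. Since $\mathbf w$ permutes the $m_c$, Lemma 1.2 b) has the following consequence.

**Lemma 2.1.** *Let $M$ be a product of invertible diagonal operators and $\alpha$-triangular operators, for various $\alpha$. Let $\hat w\in\Pi$, or let $\hat w=s_j$ where none of these $\alpha$ is the direction of $\alpha_j$. Then $\mathbf w^{-1}M\mathbf w$ is triangular, and $(\mathbf w^{-1}M\mathbf w)[c]=M[\hat w\langle c\rangle]$.* ∎

**Factorization.** For $\tilde\alpha=[\alpha,k]$ put
$$D_{\tilde\alpha}=t_\alpha^{1/2}+\kappa_\alpha\,(X_{\tilde\alpha^\vee}^{-1}-1)^{-1}(1-s_{\tilde\alpha}).$$
Then $\hat wD_{\tilde\alpha}\hat w^{-1}=D_{\hat w\tilde\alpha}$ and $T_j=s_jD_{\alpha_j}=D_{-\alpha_j}s_j$. Hence
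$$T_j^{\sigma}=s_jD_{\sigma\alpha_j}^{\sigma}\qquad(\sigma=\pm1).\tag{2.4}$$
Let $Z=x_{\tilde\alpha^\vee}$ and $h=(\alpha,c)$, so that $s_{\tilde\alpha}x_c=Z^{-h}x_c$. Summing a geometric progression gives
$$D_{\tilde\alpha}x_c=\begin{cases}\bigl(t_\alpha^{-1/2}-\kappa_\alpha\sum_{0<i<h}Z^{-i}\bigr)x_c,&h>0,\\[3pt] \bigl(t_\alpha^{1/2}+\kappa_\alpha\sum_{0<i\le-h}Z^{i}\bigr)x_c,&h\le0.\end{cases}$$
So for $\alpha\in R_+$ the operator $D_{\tilde\alpha}$ is $\alpha$-triangular, with diagonal entries $t_\alpha^{\epsilon_\alpha(c)/2}$.

For arbitrary $\tilde\alpha$, set $H_{\tilde\alpha}=D_{\sigma\tilde\alpha}^{\sigma}$, where $\sigma$ is the sign of its linear part. Then, for $\alpha\in R_+$,
$$H_{[\pm\alpha,k]}\ \text{ is }\alpha\text{-triangular},\qquad H_{[\pm\alpha,k]}[c]=t_\alpha^{\pm\epsilon_\alpha(c)/2}.\tag{2.5}$$
By (2.3)–(2.5), for all $0\le j\le n$,
$$\mathbf T_j=\mathbf s_jH_{\alpha_j},\qquad H_{\alpha_j}[c]=\begin{cases}t_j^{-1/2},&(\alpha_j,c+d)>0,\\ t_j^{1/2},&(\alpha_j,c+d)\le0.\end{cases}\tag{2.6}$$

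Take $p\in B$ and any reduced decomposition $p=\pi s_{j_l}\cdots s_{j_1}$. Let $\sigma_i$ be the sign of the linear part of the root $\tilde\alpha^i$ from (1.3). Define
$$Y_p=\pi\,T_{j_l}^{\sigma_l}\cdots T_{j_1}^{\sigma_1}=p\,H_{\tilde\alpha^l}\cdots H_{\tilde\alpha^1}.\tag{2.7}$$
The second expression results from (2.4) by moving all reflections to the left. The translation is diagonal: $p(x_c)=q^{-(p,c)}x_c$. Thus $Y_p$ is triangular, and (1.4), (2.5), (1.5) give
$$Y_p[c]=q^{-(p,c)}\prod_{\alpha\in R_+}t_\alpha^{\epsilon_\alpha(c)(\alpha,p)/2}=x_p(\pi_c)^{-1}.\tag{2.8}$$

## 3. Unitarity

Expand
$$\mu=\prod_{\tilde\alpha\in R^a_+}\frac{1-x_{\tilde\alpha^\vee}}{1-t_\alpha x_{\tilde\alpha^\vee}}$$
as a power series in $x_{a_0},\dots,x_{a_n}$. Let $*$ be the involution of $V$ inverting $x_b$, $q^{1/2m}$ and $t_\nu^{1/2}$, and let $\operatorname{CT}$ denote the coefficient of $x_0=1$. The form
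$$\langle f,g\rangle=\operatorname{CT}(\mu fg^*)$$
takes values in $\hat K=\mathbb C(t_\nu^{1/2})((q^{1/2m}))$. In [C4] it is divided by $\operatorname{CT}(\mu)$, which changes nothing below. The *nonsymmetric Macdonald polynomials* are defined by
$$e_c\in x_c+\operatorname{span}\{x_{c'}:c'\succ c\},\qquad \langle e_c,x_{c'}\rangle=0\ \text{ for }c'\succ c.\tag{3.1}$$

The Gram matrix of any finite set of monomials has entries in $\mathbb Z[t_\nu][[q]]$ and becomes the identity at $t_\nu=1$. So it is invertible, and (3.1) has a unique solution with coefficients in $\hat K$. The $e_c$ form a basis. We extend all operators, and the first argument of the form, $\hat K$-linearly. Corollary 4.1 will confirm that $e_c\in V$.

An invertible operator $M$ on $V$ is *unitary* if $\langle Mf,g\rangle=\langle f,M^{-1}g\rangle$ for all $f,g\in V$. Such operators form a group.

**Proposition 3.1.** *The operators $X_{\tilde b}$, $\pi\in\Pi$ and $T_j$ are unitary. Hence so are $\boldsymbol\pi$, $\mathbf T_j$ and $Y_p$.*

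*Proof.* The claim for $X_{\tilde b}$ is clear. The level zero action commutes with $*$ and fixes the vectors $[0,k]$. If a series $\mu'$ is $\hat w$-invariant, then so is the functional $h\mapsto\operatorname{CT}(\mu'h)$ on $V$. Taking $\mu'=\mu$, we see that $\pi$ is unitary.

Let $\mu_j$ be $\mu$ with the factor for $\alpha_j$ omitted. It is $s_j$-invariant. Moreover $\mu\,\phi_j(x_{a_j})=t_j^{-1/2}\mu_j$ and $\phi_j(x_{a_j})^*=\phi_j(x_{a_j})$. Therefore
$$\begin{aligned}\langle(T_j-t_j^{1/2})f,g\rangle&=t_j^{-1/2}\operatorname{CT}\bigl(\mu_j\,(s_jf-f)\,g^*\bigr)\\&=t_j^{-1/2}\operatorname{CT}\bigl(\mu_j\,f\,(s_jg^*-g^*)\bigr)=\langle f,(T_j-t_j^{1/2})g\rangle .\end{aligned}$$
Adding $\langle t_j^{1/2}f,g\rangle=\langle f,t_j^{-1/2}g\rangle$ and using (2.2), we get $\langle T_jf,g\rangle=\langle f,T_j^{-1}g\rangle$. The last assertion follows from $\boldsymbol\pi=m_{\pi\langle0\rangle}\pi$, (2.3) and (2.7). ∎

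**Lemma 3.2.** *If $M$ is unitary and triangular, then $Me_c=M[c]\,e_c$ for all $c$.*

*Proof.* Both $M$ and $M^{-1}$ preserve the span of $\{x_{c'}:c'\succ c\}$. So $M[c]^{-1}Me_c$ satisfies (3.1). ∎

In particular, $Y_pe_c=x_p(\pi_c)^{-1}e_c$, and $Y_p$ does not depend on the reduced decomposition. The power of $q$ in these eigenvalues separates the $e_c$.

**Corollary 3.3.** *Let $b\in B$, and let $P\subset B$ span $\mathbb R^n$. Suppose that $Y_pv=y_pv$ for all $p\in P$, where $y_p$ is $q^{-(p,b)}$ times a monomial in the $t_\nu^{\pm1/2}$. Then $v$ is a multiple of $e_b$.*

*Proof.* If $e_c$ occurs in $v$, then $(p,c)=(p,b)$ for all $p\in P$ by (2.8). Hence $c=b$. ∎

## 4. Creating the polynomials

The theorem also covers two discrete representations. The operators (2.1) act on finitely supported functions on $W^b$: the group acts by left translations, and $X_{\tilde b}$ multiplies by $x_{\tilde b}(\hat w)$. Let $f_{\hat w}$ be the characteristic functions. On the dual basis $\delta_{\hat w}$, let $T_j$, $X_{\tilde b}$ and $\pi$ act by the transposes of $T_j$, $X_{\tilde b}$ and $\pi^{-1}$. With $z=x_{a_j}(\hat w)$, which is never $1$, this means
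$$\begin{aligned}\Bigl(T_j+\frac{\kappa_j}{z-1}\Bigr)f_{\hat w}&=\phi_j(z^{-1})\,f_{s_j\hat w},&\pi f_{\hat w}&=f_{\pi\hat w},\\ \Bigl(T_j+\frac{\kappa_j}{z-1}\Bigr)\delta_{\hat w}&=\phi_j(z)\,\delta_{s_j\hat w},&\pi\delta_{\hat w}&=\delta_{\pi\hat w}.\end{aligned}\tag{4.1}$$

By Proposition 1.1, $\phi_j(x_{a_j}(\pi_c))=0$ whenever $s_j\pi_c$ is not of the form $\pi_b$. So the vectors $\hat\delta_c=\delta_{\pi_c}$ span a submodule $\Delta_\#$. Likewise the $f_{\hat w}$ with $\hat w\notin\{\pi_c\}$ span a submodule. Let $\hat f_c$ be the image of $f_{\pi_c}$ in the quotient $F_\#$ by the latter.

For $z=x_{a_j}(\pi_c)$, put
$$\Phi_j^c=T_j+\frac{\kappa_j}{z-1},\qquad \boldsymbol\Phi_j^c=\mathbf T_j+\frac{\kappa_j}{z-1}.$$
When $(\alpha_j,c+d)\neq0$, put also
$$G_j^c=\phi_j(z)^{-1}\,\Phi_j^c,\qquad \tilde G_j^c=\phi_j(z^{-1})^{-1}\,\Phi_j^c .$$
These are the values of $\Phi_j\phi_j^{-1}$ and $\phi_j^{-1}\Phi_j$ on an $X$-eigenvector with character $\pi_c$. Here $\Phi_j=T_j+\kappa_j(X_{a_j}-1)^{-1}$ and $\phi_j=\phi_j(X_{a_j})$. The argument $z^{-1}$ appears because $\Phi_j$ inverts $X_{a_j}$.

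**Main Theorem** (Cherednik). *Let $c\in B$, $0\le j\le n$ and $b=s_j\langle c\rangle$.*

*a) The conditions $(\alpha_j,c+d)>0$, $\ (\alpha_j,b+d)<0$ and $l(\pi_b)=l(\pi_c)+1$ are equivalent. When they hold,*
$$q^{-(b,b)/2}e_b=t_j^{1/2}\,q^{-(c,c)/2}\,\boldsymbol\Phi_j^c(e_c),\qquad \hat\delta_b=G_j^c(\hat\delta_c),\qquad \hat f_b=\tilde G_j^c(\hat f_c).$$

*b) One has $(\alpha_j,c+d)=0$ if and only if $\phi_j(x_{a_j}(\pi_c))=0$. In this case $\mathbf T_je_c=t_j^{1/2}e_c$, and $s_je_c=e_c$ if $j>0$.*

*c) If instead $b=\pi\langle c\rangle$ with $\pi\in\Pi$, then*
$$q^{-(b,b)/2}e_b=q^{-(c,c)/2}\,\boldsymbol\pi(e_c),\qquad \hat\delta_b=\pi(\hat\delta_c),\qquad \hat f_b=\pi(\hat f_c).$$

*Proof.* The equivalences are contained in Proposition 1.1. The formulas for $\hat\delta$ and $\hat f$ are (4.1) at $\hat w=\pi_c$, since $s_j\pi_c=\pi_b$ in a) and $\pi\pi_c=\pi_b$ in c). It remains to treat the polynomials. Write $E_c=q^{-(c,c)/2}e_c$, so that $m_c$ has coefficient $1$ in $E_c$.

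We prove a) and b) together. Let $k=(\alpha_j,c+d)\ge0$, $\ z=x_{a_j}(\pi_c)$ and $H=H_{\alpha_j}$. Put
$$P=\{p\in B:(\alpha_j,p)=1\}.$$
This set is nonempty, because the linear part of $\alpha_j$ is $W$-conjugate to a simple root of $R$. It is a coset of a lattice of rank $n-1$ in a hyperplane missing $0$, so it spans $\mathbb R^n$.

Take $p\in P$. By the remark after (1.4), we may choose $j_1=j$ in (2.7), and then no other factor has the direction of $\alpha_j$. Thus $Y_p=UH$, where Lemma 2.1 applies to $U$ and $s_j$. Since $\mathbf T_j=\mathbf s_jH$,
$$Y':=\mathbf T_j^{-1}\,Y_p\,\mathbf T_j^{-1}=H^{-1}\,(\mathbf s_jU\mathbf s_j).\tag{4.2}$$
The first expression shows that $Y'$ is unitary. The second shows that it is triangular, with
$$Y'[c]=\frac{U[b]}{H[c]}=\frac{Y_p[b]}{H[c]\,H[b]} .$$
Put $y=Y_p[c]$.

- If $k\neq0$, then $H[c]H[b]=1$ by (2.6). Also $\pi_b=s_j\pi_c$ and $s_j(p)=p-a_j$, so $Y_p[b]=x_{p-a_j}(\pi_c)^{-1}=zy$.
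- If $k=0$, then $b=c$ and $H[c]H[b]=t_j=z^{-1}$.

In both cases $Y'[c]=zy$, and this is $q^{-(p,b)}$ times a monomial in the $t_\nu^{\pm1/2}$. Lemma 3.2 now gives
$$Y_p\,\mathbf T_j^{-1}E_c=zy\,\mathbf T_jE_c,\qquad Y_pE_c=yE_c.\tag{4.3}$$
By (2.2), the vector $v=\boldsymbol\Phi_j^cE_c$ can be written in two ways:
$$v=\mathbf T_j^{-1}E_c+\frac{\kappa_jz}{z-1}E_c=\mathbf T_jE_c+\frac{\kappa_j}{z-1}E_c .$$
By (4.3), $Y_p$ sends the first expression to $zy$ times the second. So $Y_pv=zy\,v$ for every $p\in P$, and $v$ is a multiple of $E_b$ by Corollary 3.3.

The multiple is the coefficient of $m_b$ in $v$. The coefficient of $m_b$ in $\mathbf T_jE_c=\mathbf s_jHE_c$ equals that of $m_c$ in $HE_c$, which is $H[c]$.

- Let $k>0$, and let $\alpha$ be the direction of $\alpha_j$. Then $|(\alpha,c)-\frac12|=k-\frac12$ and $|(\alpha,b)-\frac12|=k+\frac12$. So $c\succ b$, and $m_b$ does not occur in $E_c$. Hence $v=H[c]E_b=t_j^{-1/2}E_b$, which is a).
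- Let $k=0$. The coefficient is $t_j^{1/2}+\kappa_j/(z-1)=\phi_j(z)=0$, so $v=0$. This says that $\mathbf T_je_c=t_j^{1/2}e_c$. By (2.1) it follows that $\mathbf s_je_c=e_c$, which completes b).

For c), take any $p\in B$. The operator $\boldsymbol\pi^{-1}Y_p\boldsymbol\pi$ is unitary. By Lemma 2.1 it is triangular, with entry $Y_p[b]$ at $c$. Lemma 3.2 gives $Y_p(\boldsymbol\pi E_c)=Y_p[b]\,\boldsymbol\pi E_c$, so $\boldsymbol\pi E_c$ is a multiple of $E_b$. The coefficient of $m_b$ in it is $1$. ∎

**Corollary 4.1.** *Let $\pi_b=\pi s_{j_l}\cdots s_{j_1}$ be reduced, and put $c_1=0$, $\ c_{i+1}=s_{j_i}\langle c_i\rangle$. Then*
$$q^{-(b,b)/2}e_b=\boldsymbol\pi\,\bigl(t_{j_l}^{1/2}\boldsymbol\Phi_{j_l}^{c_l}\bigr)\cdots\bigl(t_{j_1}^{1/2}\boldsymbol\Phi_{j_1}^{c_1}\bigr)(1).$$
*In particular, the coefficients of $e_b$ lie in $K$.*

*Proof.* By (1.2) and (1.3), $(\alpha_{j_i},c_i+d)=(\tilde\alpha^i,d)$. This is positive because $\lambda(\pi_b)\cap R=\emptyset$. Apply the theorem repeatedly, starting from $e_0=1$. ∎

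The computation of $Y'[c]$ is valid for every $c\in B$. With the convention $Y_{[p,k]}=q^{-k}Y_p$, it therefore proves
$$\mathbf T_j^{-1}\,Y_p\,\mathbf T_j^{-1}=Y_{s_j(p)}\qquad\text{for }(\alpha_j,p)=1,\quad 0\le j\le n .$$
For $j>0$ this is Bernstein's relation in $V$. For $j=0$ it is the relation that is usually deduced from duality.
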